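\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Jtype}{Jtype}
\DeclareMathOperator{\im}{im}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\e}{\mathsf e}
\newcommand{\w}{\mathsf w}

\title{A Short Proof of Shuffle--Prefix Polynomiality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the shuffle--prefix polynomiality theorem of
Mallahi-Karai, Ram, and Salmasian. To a nilpotent matrix we attach a word
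whose nonzero letters are its Jordan block sizes. Direct sums interleave
these words, and adding a column acts on them by one pass of swaps. This
expresses each Jordan count of a shuffle--prefix poset as an explicit sum
of terms $q^f(q-1)^b$. The proof needs only row reduction and the Jordan
form. Finally, the same calculation shows that ordinal sums preserve
positivity in $q-1$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Strictly upper triangular matrices of a given Jordan type over a finite
field can be counted one column at a time. When some entries are required
to vanish, the Jordan type reached so far no longer carries enough
information to continue. For shuffle--prefix posets, it turns out to be
enough to remember one position for each Jordan block. We first recall the
counting problem and state the formula. We then introduce Jordan words,
prove the formula, and apply the method to ordinal sums.

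\subsection{Incidence spaces and shuffle--prefix posets}

Let $q$ be a prime power and put $[n]=\{1,\ldots,n\}$. The standard basis
of $\Fq^n$ is $\e_1,\ldots,\e_n$, and for $d\leq n$ we identify $\Fq^d$
with the span of $\e_1,\ldots,\e_d$. The partition $\Jtype(A)$ lists the
Jordan block sizes of a nilpotent matrix $A$. A \emph{word} is a finite
sequence of nonnegative integers, called its \emph{letters}. Its
\emph{shape} is the partition formed by its nonzero letters.

\begin{definition}[Jordan counts]
\label{def:counts}
We present a poset $P$ with a chosen linear extension as a \emph{sequenced
poset}: its elements are labelled $1,\ldots,n$ in the chosen order, so that
$i<_Pj$ implies $i<j$. Let $\Nil(P;\Fq)$ be the space of $n\times n$
matrices $(a_{ij})$ over $\Fq$ with $a_{ij}=0$ unless $i<_Pj$. For
$\mu\vdash n$, put
\[
 F_q(P,\mu)=\#\{A\in\Nil(P;\Fq):\Jtype(A)=\mu\}.
\]
Relabelling conjugates these matrices, so the count does not depend on the
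linear extension.
\end{definition}

\begin{definition}[Shuffle--prefix posets]
\label{def:class}
Following \cite[Definition~1.6]{MRS}, the \emph{shuffle--prefix posets} are
the sequenced posets built from singletons by two operations.
\begin{enumerate}
\item \emph{Shuffled disjoint union.} Split $[n]$ into two sets $I'$ and
$I''$. Place $P'$ on $I'$ and $P''$ on $I''$, keeping the order of the
labels within each, with no relations between the two sets.
\item \emph{Prefix extension.} Given $P$ on $[n]$ and $0\leq d\leq n$,
adjoin a maximal element $n+1$ whose strict predecessors are $1,\ldots,d$.
\end{enumerate}
\end{definition}

\subsection{Runs and the counting formula}

\begin{definition}[Runs]
\label{def:runs}
Let $P$ be a sequenced poset on $[n]$. Start from the word
$(w_1,\ldots,w_n)=(0,\ldots,0)$ and perform stages $j=1,\ldots,n$ in turn.
In stage $j$, visit the elements $i<_Pj$ in decreasing order of their
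labels.
\begin{itemize}
\item If $w_i\leq w_j$, the visit is \emph{free} and nothing changes.
\item If $w_i>w_j$, choose either to \emph{swap} $w_i$ and $w_j$ or to
leave them in place.
\end{itemize}
End the stage by adding $1$ to $w_j$. A \emph{run} $\gamma$ is one way of
making all the choices. We write $\w(\gamma)$ for its final word,
$f(\gamma)$ for its number of free visits, and $b(\gamma)$ for its number
of swaps.
\end{definition}

\begin{example}
\label{ex:chain}
The chain $1<2<3$ has five runs:
\[
\begin{array}{c|ccccc}
 \w(\gamma)&(1,1,1)&(0,1,2)&(1,0,2)&(0,2,1)&(0,0,3)\\ \hline
 q^{f(\gamma)}(q-1)^{b(\gamma)}&1&q-1&q(q-1)&q(q-1)&q(q-1)^2
\end{array}
\]
The totals for the shapes $(1^3)$, $(2,1)$, and $(3)$ are $1$,
$2q^2-q-1$, and $q(q-1)^2$. These are the Jordan counts of the chain.
\end{example}

\begin{theorem}[Shuffle--prefix polynomiality]
\label{thm:main}
Let $P$ be a shuffle--prefix poset on $[n]$, where $n\geq1$, and let
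$\mu\vdash n$. Let $\Gamma_\mu$ be the finite set of runs of $P$ whose
final word has shape $\mu$. Then, for every prime power $q$,
\begin{equation}
 F_q(P,\mu)=\sum_{\gamma\in\Gamma_\mu}q^{f(\gamma)}(q-1)^{b(\gamma)}.
 \label{eq:main}
\end{equation}
The runs, their words, and their exponents do not involve $q$, and they can
be computed recursively along any construction of $P$: a run of a shuffled
disjoint union is a pair of runs, and a run of a prefix extension is a run
followed by one more stage. Consequently, $F_q(P,\mu)$ is a polynomial in
$q-1$ with nonnegative integer coefficients.
\end{theorem}

This is \cite[Theorem~1.7]{MRS}, with $\Gamma_\mu$, $f$, and $b$ made
explicit. That paper is an extended abstract and defers its proofs, so we
cannot compare our argument with its authors' or exclude an overlap. None
of its results is used in our proofs.

The closest available proofs treat special cases. Chains are handled by the
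division algorithm of Kirillov \cite{Kirillov} and Borodin \cite{Borodin};
see also \cite[Section~2]{Yip}. From it we take the idea of adding one
column at a time and the criterion for which Jordan block grows. Natural
unit interval orders are treated by Bardestani, Mallahi-Karai, Ram, and
Salmasian \cite[Theorems~1.5 and~1.6]{BMRS}, by way of a parabolic division
algorithm, $q$-Whittaker functions, and the modular law for chromatic
quasisymmetric functions. Here one linear-algebra calculation,
Proposition~\ref{prop:column}, serves for the whole shuffle--prefix class.

The swapping rule also has precedents. Divided by $q$, the weights of a
visit become the probabilities $1$, $1-q^{-1}$, and $q^{-1}$. These occur
in the Hecke algebra walks of Diaconis and Ram \cite{DR} and in patience
sorting with errors \cite[Appendix~A]{ABW}. Bufetov and Petrov \cite{BP}
study Jordan types of random triangular matrices through a randomized
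insertion algorithm.

\section{Jordan words}
\label{sec:words}

The \emph{pivot} of a nonzero vector is the position of its last nonzero
coordinate. The pivots of a subspace $W$ are those of its nonzero vectors.
Vectors with distinct pivots are independent, and by row reduction $W$ has
exactly $\dim W$ pivots.

\begin{definition}[The Jordan word]
\label{def:word}
For a nilpotent $n\times n$ matrix $A$ and $k\geq0$, put
\[
 K_k(A)=\im A+\ker A^k.
\]
These subspaces increase with $k$ and eventually equal $\Fq^n$. The
\emph{Jordan word} $\w(A)=(w_1,\ldots,w_n)$ is defined by
\begin{equation}
 w_i\leq k\quad\Longleftrightarrow\quad i\text{ is a pivot of }K_k(A).
 \label{eq:word}
\end{equation}
An \emph{adapted basis} for $A$ is any choice of vectors
$u_i\in K_{w_i}(A)$ with pivot $i$, for $i\in[n]$.
\end{definition}

Counting dimensions shows that $u_1,\ldots,u_d$ is a basis of $\Fq^d$ and
that $\{u_i:w_i\leq k\}$ is a basis of $K_k(A)$. This is the classical
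basis adapted to two flags, familiar from the Bruhat decomposition.

\begin{example}
\label{ex:block}
For an upper triangular Jordan block of size $m$, the space $K_k$ is
$\Fq^{m-1}$ when $k<m$ and $\Fq^m$ otherwise. The Jordan word is
$(0,\ldots,0,m)$.
\end{example}

\begin{proposition}[Shape and direct sums]
\label{prop:basic}
Let $A$ be a nilpotent $n\times n$ matrix.
\begin{enumerate}
\item[(a)] The shape of $\w(A)$ is $\Jtype(A)$.
\item[(b)] Suppose that $[n]=I'\sqcup I''$ and that $A$ is the direct sum
of its principal submatrices $A'$ and $A''$ on these sets. Then $\w(A)$ has
$\w(A')$ in the positions $I'$ and $\w(A'')$ in the positions $I''$.
\end{enumerate}
\end{proposition}

\begin{proof}
The spaces $K_k$ respect direct sums. By Example~\ref{ex:block}, the
codimension of $K_k(A)$ is therefore the number of Jordan blocks of size
greater than $k$. By \eqref{eq:word}, it is also the number of letters
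greater than $k$. This proves (a). For (b), the summands of
$K_k(A)=K_k(A')\oplus K_k(A'')$ use disjoint coordinates, so the pivots of
the sum are those of the two summands.
\end{proof}

\begin{proposition}[Adding a column]
\label{prop:column}
Let $A$ be nilpotent, with Jordan word $(w_1,\ldots,w_n)$ and adapted basis
$u_1,\ldots,u_n$. For $v=\sum_ic_iu_i$ and $0\leq i\leq n$, put
\[
 A^+=\begin{pmatrix}A&v\\0&0\end{pmatrix},\qquad
 m_i=\max\{w_s:s>i,\ c_s\neq0\},
\]
where $\max\varnothing=0$. The Jordan word of $A^+$ is given by
\begin{equation}
 w_i^+=\begin{cases}
  \min(w_i,m_i)&\text{if }c_i\neq0,\\
  w_i&\text{if }c_i=0,
 \end{cases}
 \quad(i\leq n),\qquad\quad w_{n+1}^+=m_0+1.
 \label{eq:column}
\end{equation}
\end{proposition}

\begin{proof}
Write $V=\Fq^n$ and $K_k=K_k(A)$. Since $\im A^+=\im A+\Fq v$ lies in $V$
and $V\cap\ker(A^+)^k=\ker A^k$, we have
\[
 V\cap K_k(A^+)=K_k+\Fq v.
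\]
Modulo $K_k$, the vector $v$ equals $\sum_{s:\,w_s>k}c_su_s$. The pivots of
$K_k+\Fq v$ are thus those of $K_k$ together with the largest $s$ such that
$c_s\neq0$ and $w_s>k$, if there is one. Hence $i\leq n$ is a pivot of
$K_k(A^+)$ exactly when $w_i\leq k$, or when $c_i\neq0$ and $m_i\leq k$.
This gives $w_i^+$.

Since $\im A^+\subseteq V$, the position $n+1$ is a pivot of $K_k(A^+)$
exactly when $(A^+)^k$ kills $\e_{n+1}+x$ for some $x\in V$. This is
impossible for $k=0$. For $k\geq1$ we have
\[
 (A^+)^k(\e_{n+1}+x)=A^{k-1}(v+Ax),
\]
so the condition is $v\in K_{k-1}$, that is, $m_0\leq k-1$. This gives
$w_{n+1}^+$.
\end{proof}

\section{Proof of shuffle--prefix polynomiality}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:basic}(a), it suffices to show that for every word
$w$,
\begin{equation}
 \#\{A\in\Nil(P;\Fq):\w(A)=w\}
 =\sum_{\gamma:\,\w(\gamma)=w}q^{f(\gamma)}(q-1)^{b(\gamma)}.
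 \label{eq:refined}
\end{equation}
We use induction on a construction of $P$, obtaining the recursion for runs
along the way. A singleton has one matrix and one run. Both have word
$(1)$, and $f=b=0$.

\medskip\noindent\emph{Shuffled disjoint unions.}
Let $P$ be a shuffled disjoint union of $P'$ and $P''$. Stage $j$ involves
only positions in the part containing $j$. A run of $P$ is therefore a pair
of runs of $P'$ and $P''$, with words interleaved and exponents added.
Likewise, an element of $\Nil(P;\Fq)$ is a pair of elements of
$\Nil(P';\Fq)$ and $\Nil(P'';\Fq)$, with words interleaved in the same way
by Proposition~\ref{prop:basic}(b). Multiplying the identities
\eqref{eq:refined} for $P'$ and $P''$ gives the identity for $P$.

\medskip\noindent\emph{Prefix extensions.}
Let $P^+$ be obtained from $P$ by adjoining $n+1$ above $1,\ldots,d$. A run
of $P^+$ is a run $\gamma$ of $P$ followed by stage $n+1$, which starts
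from $(\w(\gamma),0)$ and visits $d,\ldots,1$. The elements of
$\Nil(P^+;\Fq)$ are the matrices $A^+$ with $A\in\Nil(P;\Fq)$ and
$v\in\Fq^d$.

Fix $A$ and an adapted basis for it. Each $v\in\Fq^d$ is uniquely
$c_1u_1+\cdots+c_du_d$. Perform stage $n+1$ from the word $(\w(A),0)$,
swapping at a nonfree visit to $i$ exactly when $c_i\neq0$. The visit to
$i$ then replaces the letters in positions $i$ and $n+1$ by their minimum
and maximum if $c_i\neq0$, and changes nothing if $c_i=0$. So the last
letter is $m_i$ just before the visit to $i$, and it is $m_0$ after all the
visits. By \eqref{eq:column}, the stage ends at $\w(A^+)$.

A given sequence of choices $\sigma$ for this stage arises exactly when
$c_i\neq0$ at its swaps and $c_i=0$ at its other nonfree visits, with $c_i$
arbitrary at its free visits. It therefore arises from
$q^{f(\sigma)}(q-1)^{b(\sigma)}$ columns $v$, where $f(\sigma)$ and
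$b(\sigma)$ count its free visits and swaps. Hence, for every word $w^+$,
\[
 \#\{v\in\Fq^d:\w(A^+)=w^+\}=\sum_\sigma q^{f(\sigma)}(q-1)^{b(\sigma)},
\]
summed over the $\sigma$ that lead from $(\w(A),0)$ to $w^+$. The right
side depends on $A$ only through $\w(A)$. Summing over $A$ and applying
\eqref{eq:refined} for $P$ gives \eqref{eq:refined} for $P^+$.

\medskip
The last assertion of the theorem follows by writing $q=1+(q-1)$ in
\eqref{eq:main}.
\end{proof}

\section{The ordinal-sum application}
\label{sec:ordinal}

We close with a second use of Proposition~\ref{prop:column}, which is not
needed for Theorem~\ref{thm:main}.

\begin{definition}[Positive Jordan counts]
A finite poset $P$ has \emph{positive Jordan counts} if each $F_q(P,\mu)$
is given, for all prime powers $q$, by a single polynomial in $q-1$ with
nonnegative integer coefficients. The \emph{ordinal sum} $P_1\oplus P_2$
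is obtained by placing all of $P_2$ above all of $P_1$.
\end{definition}

\begin{corollary}
\label{cor:ordinal}
If $P_1$ and $P_2$ have positive Jordan counts, then so does
$P_1\oplus P_2$.
\end{corollary}

\begin{proof}
Let $m=|P_1|$ and $r=|P_2|$. The elements of $\Nil(P_1\oplus P_2;\Fq)$ are
the matrices $\left(\begin{smallmatrix}B&X\\0&C\end{smallmatrix}\right)$
with $B\in\Nil(P_1;\Fq)$, $C\in\Nil(P_2;\Fq)$, and $X$ arbitrary. The
number of $X$ giving type $\mu$ is unchanged when $B$ and $C$ are
conjugated. It suffices to show that this number is a polynomial in $q-1$
with nonnegative integer coefficients, for one $B$ and one $C$ of each
type.

Take $B$ in Jordan form. Its word does not depend on $q$, by
Example~\ref{ex:block} and Proposition~\ref{prop:basic}(b). Write $C$ in a
Jordan basis $\{C^ag_t\}$, where the $g_t$ generate the blocks, ordered by
decreasing $a$ and then by increasing $t$. Then $C$ is strictly upper
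triangular, and its nonzero columns are $\e_1,\e_2,\ldots$ from left to
right.

Adjoin the last $r$ columns to $B$ one at a time, and let $A$ be the
current matrix. The next column ranges over $\Fq^m$ or over
$\e_d+\Fq^m$ for some $d>m$ prescribed by $C$. In the second case, $A$
already has a column in $\e_s+\Fq^m$ for each $s$ with $m<s<d$. These
columns lie in every $K_k(A)$. By scaling $u_d$ and subtracting multiples
of them, we may choose the adapted basis so that $u_d\in\e_d+\Fq^m$.

The next column is thus $\sum_{i\leq m}c_iu_i$ or
$u_d+\sum_{i\leq m}c_iu_i$, with $c_1,\ldots,c_m$ arbitrary. By
\eqref{eq:column}, the new word is determined by the old word and the set
$S=\{i\leq m:c_i\neq0\}$, through a rule that does not involve $q$. Each
$S$ arises from $(q-1)^{|S|}$ columns. The required number is therefore the
sum of $(q-1)^{|S_1|+\cdots+|S_r|}$ over a set of tuples
$(S_1,\ldots,S_r)$ that does not depend on $q$.
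\end{proof}

Preservation of polynomiality under ordinal sums is stated in
\cite[Theorem~1.13]{MRS}, alongside a product formula for Hall series.
Corollary~\ref{cor:ordinal} supplies the corresponding positivity
statement. The analogous positivity for Hall polynomials is due to Maley
\cite{Maley}.

\section*{AI disclosure}

The arguments and text of this note were produced by Claude, an AI system.
The examples were worked out directly, without computer algebra.

\end{document}
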